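\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\def\calP{\mathcal{P}}
\def\calM{\mathcal{M}}
\def\tO{\widetilde{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{Two-Point Shortest Path Queries on Convex Polyhedral Surfaces\\ in Near-Quartic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We preprocess the surface of an $n$-vertex convex polyhedron so that the geodesic distance between two query points can be found in $O(\log n)$ time. Agarwal, Aronov, O'Rourke, and Schevon [SICOMP 1997] did this with $O(n^{8+\epsilon})$ space and preprocessing time, and Wang [2025] lowered both bounds to $O(n^{6+\epsilon})$. We give a data structure of $O(n^{4+\epsilon})$ space that is built in $O(n^{4+\epsilon})$ expected time and also reports a shortest path in time linear in its size. Up to the factor $n^{\epsilon}$, this equals the worst-case number of shortest path edge sequences. The main new tool is a nearest neighbor structure of near-quadratic size for points that depend on two parameters and form a staircase.
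\end{abstract}

\section{Introduction}

Let $\calP$ be the surface of a convex polyhedron with $n$ vertices. For $s,t\in\calP$, we write $\pi(s,t)$ for a shortest path between them on $\calP$, $d(s,t)$ for its length, and $|\pi(s,t)|$ for its number of segments. The symbol $\epsilon$ stands for any fixed positive number, on which hidden constants may depend.

\paragraph{Two-point shortest path queries.}
The task is to preprocess $\calP$ so that $d(s,t)$ can be computed in $O(\log n)$ time for arbitrary $s$ and $t$. The first solution, by Agarwal, Aronov, O'Rourke, and Schevon~\cite{AAOS}, takes $O(n^{8+\epsilon})$ space and preprocessing time. The best bound we know of is Wang's $O(n^{6+\epsilon})$~\cite{Wang25}. We obtain $O(n^{4+\epsilon})$ (Theorem~\ref{thm:main}). Our preprocessing is randomized, but the space and query bounds are worst-case and the answers are exact. We do not assume general position.

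There are $\Theta(n^4)$ shortest path edge sequences in the worst case~\cite{Mount}, so merely storing one unfolding for each of them takes almost as much space as our structure. We do not prove a lower bound for arbitrary data structures.

\paragraph{The edge-face and edge-edge cases.}
When one or both query points lie on edges of $\calP$, Wang~\cite{Wang25} achieves $O(n^{5+\epsilon})$. Our general bound improves these cases as well.

\paragraph{Nearest neighbors on a moving staircase.}
Suppose that $m$ points in the plane are affine functions of a parameter $s\in\mathbb{R}^2$. A query gives a value $s$ at which the points increase in both coordinates, in a fixed order, and asks for the one nearest to a point $t$. Although a query has four degrees of freedom, $O(m^{2+\epsilon})$ space suffices for $O(\log m)$ query time (Theorem~\ref{thm:stair}).

\subsection{Related work}

For a fixed source, a line of work~\cite{SharirSchorr,MMP,ChenHan} led to the $O(n\log n)$ time algorithm of Schreiber and Sharir~\cite{SS}. For two-point queries in planar polygonal domains, de Berg, Miltzow, and Staals~\cite{BMS} introduced the use of cuttings and obtained $O(n^{10+\epsilon})$ space; see \cite{Wang26} for restricted queries. Mount~\cite{Mount} counted edge sequences using the fact that shortest paths cross at most once. Przytycki~\cite{Prz} proved a topological bound of this kind for arcs on punctured surfaces, and Gao, Kisfaludi-Bak, and Lid\'on~\cite{GKL} recently applied his results to shortest paths on general polygonal surfaces. Our counting lemmas in Section~\ref{sec:classes} are in the same spirit.

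\subsection{An overview of our approach}

\paragraph{Decomposing the set of queries.}
The earlier structures subdivide the domain of $s$ and then work in star unfoldings. We instead subdivide the domains of $s$ and $t$ alternately, cutting along randomly chosen shortest paths between the two current regions. As in \cite{Wang25}, the hierarchy has constant depth. In the balanced case it ends with about $n^2$ pairs of vertex-free regions, each with about $n$ relevant unfoldings. For each pair we then arrange the images of $s$ into staircases.

\paragraph{Searching a staircase.}
We divide a staircase into groups of consecutive points. A query can afford to search $O(1)$ groups recursively, so the difficult queries are those in which many groups compete. We show that in such queries a typical point competes only for a nearly one-dimensional set of parameters $s$. The reason is that a typical point has constant degree in the Delaunay triangulation of a sample, whereas only a few groups can supply a point that has small degree and is close to $t$. We combine this with Clarkson's sampling method~\cite{Clarkson88}. The proof classifies points by the cells in which they occur, an idea suggested by density increment arguments for ordered graphs~\cite{KTTW}.

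\paragraph{Outline.}
Section~\ref{sec:pre} collects tools. Section~\ref{sec:stair} treats staircases, Section~\ref{sec:decomp} builds the decomposition, and Section~\ref{sec:query} combines the two.

\section{Preliminaries}\label{sec:pre}

We triangulate the faces of $\calP$. Each vertex $v$ has curvature $\omega_v>0$, and these sum to $4\pi$. The notation $\tO$ hides polylogarithmic factors. We use a real RAM that performs algebraic operations of constant degree and draws random points.

A query is perturbed infinitesimally into the interiors of the faces containing it. All query predicates have constant degree, so this costs a constant factor. Since $d$ is continuous, it suffices to handle \emph{generic} queries, which avoid any prescribed finite set of algebraic hypersurfaces.

\paragraph{Shortest paths.}
A \emph{geodesic} is a locally shortest path. It has no vertex in its interior and unfolds to a segment.

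\begin{observation}\label{obs:once}
If two shortest paths meet transversally at a point interior to one of them, then they have no other common point.
\end{observation}
\begin{proof}
Otherwise, exchanging their parts between the two points gives a shortest path with a corner.
\end{proof}

The next fact is a form of Toponogov's theorem.

\begin{observation}\label{obs:hinge}
Let a geodesic from $x$ to a non-vertex $y$ be followed by a geodesic from $y$ to $z$. If one of the two is a shortest path, then $d(x,z)$ is at most the distance between $x$ and $z$ in their joint unfolding.
\end{observation}
\begin{proof}
Say the first is shortest, and parametrize the second by arc length as $\gamma(\tau)$. At each $\tau$, unfolding a shortest path from $x$ gives an affine function that touches $d(x,\gamma(\tau))^2-\tau^2$ locally from above. So this function is concave, and the affine function at $\tau=0$ bounds it everywhere.
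\end{proof}

\paragraph{Cells and hourglasses.}
A \emph{cell} is an open topological disk in $\calP$ whose boundary walk consists of $O(1)$ shortest paths, its \emph{sides}. It is \emph{flat} if it contains no vertex. A flat cell unfolds to a possibly self-overlapping polygon, which can be cut into $O(1)$ triangles.

Let a geodesic join two geodesics $a$ and $b$, all three crossing $O(n)$ edges. Its \emph{hourglass} consists of the geodesics obtained by sliding its ends along $a$ and $b$, transversally and without sweeping a vertex. In the unfolding these are the segments from $a$ to $b$ that have each of $O(n)$ points on a prescribed side. Their extensions beyond $a$ fill a region bounded by $a$ and two rays. The funnel algorithm finds all of this in $O(n)$ time~\cite{HS}.

\paragraph{Standard tools.}
\begin{itemize}
\item[(T1)] For a fixed $s$, a structure that returns $d(s,t)$ in $O(\log n)$ time, and $\pi(s,t)$ in $O(|\pi(s,t)|)$ further time, can be built in $O(n\log n)$ time~\cite{SS}.
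\item[(T2)] In a set system with $R$ sets, a random sample of size $O(q\log R)$ meets, with probability at least $1/2$, every set containing a $1/q$ fraction of the elements. For bounded VC-dimension, size $O(q\log q)$ suffices~\cite{HW}.
\item[(T3)] Given $m$ planar semialgebraic sets of constant complexity, a \emph{$(1/q)$-cutting} can be found in $mq^{O(1)}$ expected time. It partitions the plane into $O(q^2\log^2q)$ regions of constant complexity, each \emph{crossed} (met but not contained) by at most $m/q$ of the sets~\cite{SA}.
\item[(T4)] For constant $D$, a multiset of $z\ge D^2$ planar points has a \emph{$D$-partition}, computable in polynomial time. Its parts have between $z/D^2$ and $4z/D^2$ points, and any polynomial of degree at most $4$ has non-constant sign on $O(D)$ parts, with an absolute hidden constant~\cite{AM}.
\item[(T5)] The sign pattern of $q$ constant-degree polynomials at a point of $\mathbb{R}^4$ can be identified in $O(\log q)$ time after $q^{O(1)}$ preprocessing~\cite{CS}.
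\item[(T6)] The region between the upper envelope of $m$ partial univariate algebraic functions of constant complexity and the lower envelope of $m$ others can be computed in $\tO(m)$ time by divide and conquer~\cite{SA}.
\end{itemize}

\section{Nearest neighbors on a moving staircase}\label{sec:stair}

Let $z_1,\dots,z_m:\mathbb{R}^2\to\mathbb{R}^2$ be affine maps. We call the indices \emph{sites}. A parameter $s$ is \emph{ordered} if $z_1(s),\dots,z_m(s)$ increase strictly in both coordinates. In that case, consecutive members of any subset of the sites are Delaunay neighbors in that subset, because their diametral disk is empty. A query $(s,t)$, with $s$ ordered, asks for a site minimizing $\Vert z_i(s)-t\Vert$.

\subsection{Empty disks}

Let $X$ be a finite planar set and $x\in X$. Consider the bisectors between $x$ and the other points, together with the two axis-parallel lines through $x$. A \emph{pivot} of $x$ is an intersection of two of these lines, or an end of one of them at infinity. Its \emph{pivot disk} is the open disk centered there with $x$ on its boundary. For a pivot at infinity this is a halfplane.

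Suppose that $x$ is nearest to $t$. Cut the Voronoi cell of $x$ by the two axis-parallel lines and triangulate the pieces. Then $t$ lies in a possibly unbounded triangle spanned by three pivots whose disks contain no point of $X$. The condition $\Vert z-t\Vert<\Vert x-t\Vert$ is affine in $t$. Hence
\begin{equation}\label{eq:pivot}
\text{every point closer to $t$ than $x$ lies in one of these three pivot disks.}
\end{equation}
If $|X|\ge3$ and $X$ is in general position, we can omit the axis-parallel lines. The three disks then belong to faces of the Delaunay triangulation, completed by a vertex at infinity.

\begin{lemma}\label{lem:cheap}
Let $|X|\ge3$, and let $O$ be an open disk disjoint from $X$. For every $\sigma$ there is a set of at most $9\cdot2^{\sigma}$ points of $X$ with the following property. If $z\in O$, the set $X\cup\{z\}$ is in general position, and $z$ has at most $\sigma$ Delaunay neighbors in it, then all these neighbors belong to the set.
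\end{lemma}
\begin{proof}
Inserting $z$ destroys fewer than $\sigma$ Delaunay faces, and they are connected in the cubic dual graph. By \eqref{eq:pivot} they include one of three faces that depend only on $O$. So they are among $3\cdot2^{\sigma}$ fixed faces. The neighbors of $z$ are vertices of destroyed faces.
\end{proof}

\subsection{Disks that meet many groups}

The following lemma is the heart of the paper. A $D$-partition has up to $D^2$ parts, and the lemma says that a typical site occurs in only about $D$ of them. Here $H$ denotes entropy and $I$ mutual information.

\begin{lemma}\label{lem:entropy}
For every $\epsilon>0$ and every sufficiently large $D$, there are $K$ and $\beta>0$ such that the following holds. Take a $D$-partition of a multiset of ordered parameters, at each of which the sites are in general position. Let $G_1<\dots<G_K$ be disjoint intervals of sites. Let $W=(s,O,i_1,\dots,i_K)$ be random with finite support, where $s$ belongs to the multiset, $O$ is an open disk, $i_g\in G_g$, and $z_{i_g}(s)\in O$ for all $g$. Let $\Delta$ be the part containing $s$, and let $i=i_g$ for a uniform $g$ independent of $W$. If $\Pr[z_i(s_0)\in O_0]\le\beta$ for every possible value $(s_0,O_0)$ of $(s,O)$, then
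\[H(\Delta\mid i)\le(1+\epsilon)\log D.\]
\end{lemma}
\begin{proof}
Put $k=\lceil D^{1+\epsilon/4}\rceil$. Choose $J\in\{1,\dots,k\}$ uniformly, set $T_J=\Delta$, and draw the other entries of $T=(T_1,\dots,T_k)$ independently from the law of $\Delta$ given $i$. Then $J$ is independent of $(i,T)$.

Call the outcome \emph{fresh} if $\Delta$ occurs only once in $T$, and \emph{rare} if $\Pr[\Delta\mid i]\le D^{-1-\epsilon/2}$. For large $D$, a rare outcome is fresh with probability at least $1/2$. For each $i$, at most $D^{1+\epsilon/2}$ parts are not rare. Thus
\[H(\Delta\mid i)\le1+(1+\epsilon/2)\log D+4\Pr[\text{fresh}]\log D,\]
and it suffices to prove $\Pr[\text{fresh}]\le\epsilon/16$.

We use constants $\sigma,N,\lambda$, fixed at the end. Let $K=N^{\ell}$, and write $g$ in base $N$ as $(g_1,\dots,g_\ell)$, most significant digit first. We have $I(g;W,T)=I(g;T\mid W)\le2k\log D$. By the chain rule, some position $j$ satisfies
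\[I(u;W,Y)\le(2k\log D)/\ell,\qquad\text{where } u=g_j \text{ and } Y=(T,g_1,\dots,g_{j-1}).\]
Take $\ell$ large. By Pinsker's inequality, the law of $(u,W,Y)$ is then within total variation distance $\lambda$ of the law in which $u$ is uniform and independent of $(W,Y)$.

Given $Y$, draw sites $x=(x_1,\dots,x_N)$ independently of each other and of everything else. The site $x_v$ has the law of $i$ given $Y$ and $u=v$. If that condition has probability zero, $x_v$ is any site of the corresponding groups. Let $y$ be $x$ with $x_u$ replaced by $i$. Given $Y$ and $u$, the sequence $y$ has the law of $x$ given $Y$, and it is independent of $J$. Therefore
\begin{equation}\label{eq:indep}
\Pr[u\mid Y,y,J]=\Pr[u\mid Y]\qquad\text{and}\qquad\Pr[u\mid W,Y,x]=\Pr[u\mid W,Y].
\end{equation}
Fix a parameter $s_\Delta$ in every part $\Delta$. A fresh outcome falls into one of four cases.

\begin{enumerate}
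\item \emph{The outcome is fresh, and some orientation or incircle polynomial of sites of $y$ has non-constant sign on $\Delta$.} There are $O(N^4)$ such polynomials, of degree at most $4$. Given $(Y,y)$, only $O(N^4D)$ values of $J$ qualify. The probability is $O(N^4D/k)$.

\item \emph{The site $y_u$ has more than $\sigma$ Delaunay neighbors in $y$ at $s_\Delta$.} This triangulation is determined by $(Y,y,J)$, and at most $6N/\sigma$ of its vertices have such a degree. By \eqref{eq:indep}, the probability is at most $6/\sigma+\lambda$.

\item \emph{Some $x_v$ lies in $O$ at $s$.} Except with probability $2N\lambda$, the value of $Y$ satisfies $\Pr[u=v\mid Y]\ge1/(2N)$ for all $v$. For such a value, the law of $x_v$ is at most $2N/\Pr[Y]$ times the law of $i$. Since $Y$ takes at most $KD^{2k}$ values, the probability is at most $2N\lambda+2N^2KD^{2k}\beta$.

\item \emph{The outcome is fresh and none of the above holds.} Then $i$ has at most $\sigma$ neighbors in $y$ at $s$ itself, and hence at most $\sigma+1$ neighbors in $x\cup\{i\}$. One of them is $x_u$, because $i$ and $x_u$ are distinct and consecutive in this set. Also, $O$ contains $i$ and no site of $x$. By Lemma~\ref{lem:cheap}, $u$ is one of $18\cdot2^{\sigma}$ values determined by $(W,x)$. By \eqref{eq:indep}, the probability is at most $18\cdot2^{\sigma}/N+\lambda$.
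\end{enumerate}
Choosing $\sigma,N,D,\lambda,\ell,\beta$ in this order makes the sum at most $\epsilon/16$.
\end{proof}

Fix such $D$, $K$, and $\beta$, with $D^{\epsilon}\ge4$. Let $p=D^h\ge2/\beta$. A \emph{small set at $s$} is the set of all sites lying, at $s$, in some open disk or halfplane, provided that there are at most $2m/p^2$ of them. Divide the sites into $r$ nearly equal intervals, called \emph{groups}.

\begin{lemma}\label{lem:cover}
Let $Z$ be a finite set of ordered parameters, each given with a list of small sets. We can compute $O(p^2\log(2|Z|))$ sets of $O(r^Km/p^{1-2\epsilon})$ sites each, and assign one of them, $F(s)$, to each $s\in Z$, so that every set listed at $s$ is covered by $F(s)$ and fewer than $K$ groups. The time is $m$ times a polynomial in $p$, $|Z|$, and the number of listed sets.
\end{lemma}
\begin{proof}
Take $p^2$ copies of each parameter and apply (T4) recursively to depth $h$. There are at most $p^2$ leaves, each holding at most a $p^{\epsilon-2}$ fraction of the copies. At each leaf start with $F=\emptyset$. While a set listed at a parameter of the leaf has $K$ sites outside $F$ in distinct groups, add such a $K$-tuple to $F$. The final $F$ has the covering property for that leaf.

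To bound the sizes, fix $K$ groups and consider the tuples drawn from them. Leaves with fewer than $m/p$ such tuples contribute at most $mp$ in total. Let $W$ be uniform among the $Q$ tuples of the other leaves, together with its parameter and its disk. For the analysis, we replace halfplanes by large disks, shrink the disks slightly, and add small generic constants to the maps $z_i$. This gives general position and preserves the listed sets and the order.

The tuples of one leaf are disjoint. So, conditioned on any node of the tree, a given site equals $i$ with probability at most $p/m$. A small set thus has probability at most $2/p\le\beta$, and Lemma~\ref{lem:entropy} applies at every node. Let $\Delta_j$ be the node of depth $j$ containing $W$. Since $i$ and $\Delta_h$ determine $W$,
\[\log Q\le H(i)+\sum_{j=1}^{h}H(\Delta_j\mid i,\Delta_{j-1})\le\log m+(1+\epsilon)\log p.\]
Summing over all choices of groups gives $\sum|F|=O(r^Kmp^{1+\epsilon})$. Hence at most $p^{2-\epsilon}/2$ leaves exceed the claimed size, and they hold at most half of the copies. We keep the other sets and repeat with the parameters not yet served.
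\end{proof}

\subsection{The data structure}

Assume $\epsilon\le1/100$. Let $r=m_0^{\delta}$, where $m_0$ is the original number of sites and $\delta>0$ is a small constant. Let $p$ be the first power of $D$ above $r^{K/\epsilon}$, and let $q=p^{7/\epsilon}$. A set of at most $q$ sites is handled by (T5). For a set of $m>q$ sites we proceed as follows.

\paragraph{Preprocessing.}
Draw a sample $R$ of $O(p^2\log p)$ sites. The sets of sites in disks and halfplanes, over all $s$, have bounded VC-dimension. By (T2) we may suppose that each such set avoiding $R$ has at most $m/p^2$ sites.

The sample has $O(|R|^3)$ pivots, each a partial algebraic function of $s$. For every pivot and every site, consider the set of parameters at which the site is in the pivot disk. Compute a $(1/q)$-cutting for these sets. For each region $\tau$ of the cutting, let $C_\tau$ consist of the sites that have a set crossing $\tau$. Then $|C_\tau|\le mp^7/q\le m/p^2$.

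Pick an ordered parameter $s_\tau$ in every region that has one. For each pivot whose disk avoids $R$ somewhere in $\tau$, list the set of sites in that disk at $s_\tau$. This set has at most $m/p^2+|C_\tau|$ sites, so it is small. (If it is not, we resample.) Apply Lemma~\ref{lem:cover}, and recurse on every group, every set $F$, and every set $C_\tau$.

\paragraph{Queries.}
Using (T5) for $q^{O(1)}$ polynomials, we find the region $\tau$ containing $s$, the site of $R$ nearest to $t$, and three pivots as in \eqref{eq:pivot}. Any closer site lies in one of the three disks at $s$. Unless it belongs to $C_\tau$, it also lies in that disk at $s_\tau$. Hence it suffices to recurse on $C_\tau$, on $F(s_\tau)$, and on fewer than $3K$ groups, which we store with $\tau$ and the pivots.

\paragraph{Analysis.}
Every child has at most $2m/r$ sites. So the depth is $O(1/\delta)$, and a query visits $O(1)$ nodes. Put $\alpha=2+10\epsilon$. The sum of $(\text{size}/m)^{\alpha}$ over the children of a node is
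\[O\!\left(r^{1-\alpha}+p^{2-(1-3\epsilon)\alpha}\log q+q^{2-(1-\epsilon)\alpha}\log^2q\right).\]
All three exponents are negative, so the sum is at most $1$ for large $m_0$. The sizes on each level therefore total at most $m_0^{\alpha}$. A node takes $mq^{O(1)}$ expected time, and $q^{O(1)}\le m_0^{\epsilon}$ for small $\delta$. Rescaling $\epsilon$ gives the result of this section.

\begin{theorem}\label{thm:stair}
For $m$ affine sites, a structure of $O(m^{2+\epsilon})$ space can be built in $O(m^{2+\epsilon})$ expected time that, given an ordered $s$ and any $t$, finds a site minimizing $\Vert z_i(s)-t\Vert$ in $O(\log m)$ time.
\end{theorem}

\section{Decomposing the queries into pairs of flat cells}\label{sec:decomp}

\subsection{Classes of shortest paths}\label{sec:classes}

A \emph{gate} is a shortest path. Let $b$ and $e$ be gates with disjoint interiors. A \emph{passage} from $b$ to $e$ joins interior points of the gates, is transversal to both, and is the unique shortest path between its ends. It meets each gate once, by Observation~\ref{obs:once}, and it remains a passage under small perturbations. Left and right always refer to the direction of travel.

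Two passages and the parts of the gates between their ends form a closed curve. Its winding numbers on the sphere are defined up to a common additive constant. The passages are in the same \emph{class} if they use the same side of each gate and all vertices of $\calP$ have the same winding number.

\begin{lemma}\label{lem:strip}
Two passages of one class with distinct ends bound, together with the gates, a vertex-free convex quadrilateral or two vertex-free triangles. In particular, a class lies in one hourglass and has one unfolding.
\end{lemma}
\begin{proof}
If the passages are disjoint, one side of the closed curve is vertex-free, so its four angles sum to $2\pi$. The two angles at a gate are both convex or both reflex, so all four are convex.

If the passages cross, the curve has two lobes and a third region, with three different winding numbers. So all vertices lie in one of the three. They cannot all lie in a lobe, since its complement would be a vertex-free triangle with a reflex angle.
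\end{proof}

A class \emph{splits at a point} of a gate if it has passages on both sides of that point. Now let $e$ be a side of a flat cell $C$, and let $Y$ be an arc in $C$ or on its boundary. A class \emph{splits at $Y$} if two of its passages extend into $C$ as shortest paths, one reaching $Y$, and the other avoiding $Y$ until it leaves $C$.

\begin{lemma}\label{lem:split}
Fix $b$ and $e$.
\begin{enumerate}
\item Only $O(n)$ classes split at a given point or arc.
\item Cut $b$ into $k$ gates, and for each of them count the classes that split at a given point of $e$ or a given arc. These counts sum to $O(n+k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the sides of the gates. For an arc $Y$, also fix the side of the avoiding path on which $Y$ lies. Trim the gates slightly, slit $\calP$ along them, and remove the vertices. By Lemma~\ref{lem:strip}, passages of one class are homotopic in the resulting surface. Passages of different classes are not, even if their ends may slide around the slits.

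Take passages $\gamma,\gamma'$ of distinct classes and lift them to the universal cover. Two lifts ending on the same copy of $e$ begin on different boundary lines. This prescribes a left-to-right order on $e$ that depends only on the classes, and the lifts cross if $\gamma,\gamma'$ violate it. The same holds at $b$. Call the classes \emph{linked} if some two lifts join four distinct boundary lines in alternating order; such lifts also cross. These three kinds of pairs of lifts give different points of $\gamma\cap\gamma'$. By Observation~\ref{obs:once}, at most one of the following can hold: a violation at $e$, a violation at $b$, and linkedness.

Suppose both classes split at a point. Then we can choose passages that violate the order on that gate. Suppose instead that both split at $Y$. Take a path reaching $Y$ from one class and a path avoiding $Y$ from the other. With the appropriate choice of roles, either they violate the order on $e$, or their extensions meet, in which case the passages do not cross at all. In every case the classes are unlinked.

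Choose a complete hyperbolic metric with cusps at the vertices and the slits. Pairwise unlinked classes have disjoint simple geodesic representatives~\cite{FM}. By Euler's formula, a sphere with $n+2$ punctures carries at most $3n$ such arcs. This proves (1).

For (2), suppose that two classes both split for gates on both sides of one cut point of $b$. Then the choice above can be made to violate the order on $b$ as well, which is impossible. A class counted $j$ times can therefore be charged to $j-1$ cut points that no other class uses.
\end{proof}

\subsection{Refining a subdivision}

The next lemma adapts shortest path separators~\cite{Thorup}.

\begin{lemma}\label{lem:refine}
Let $A$ be a cell containing $w$ vertices, and let $k\ge1$. Let $G$ be a plane graph in the closure of $A$ that contains $\partial A$ and whose $m$ edges are shortest paths. In $\tO(n^2)m^{O(1)}$ time we can refine $G$ to a subdivision of $A$ into $O(m+k)$ cells, each containing at most $w/k$ vertices. Every side lies in an edge of $G$ or has its interior disjoint from $G$.
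\end{lemma}
\begin{proof}
From each vertex in $A\setminus G$, follow a shortest path toward a fixed point of $\partial A$ until it hits $G$. These \emph{spokes} do not cross. Overlay $G$, the spokes, and the edges of $\calP$, and triangulate within the faces of $\calP$. Every node of the triangulation lies on $G$ or on a spoke. A \emph{cut} is any other edge of the triangulation, together with the parts of the spokes leading from its ends to $G$. It consists of at most three shortest paths.

Add $O(m)$ cuts to make $G$ connected. Each face of $G$, slit along the remaining spokes, is now a triangulated disk whose dual is a tree of degree at most three. Mark one triangle on each side of each edge of $G$, and assign each remaining vertex to an incident triangle. By standard tree partitioning~\cite{Fred}, we can delete $O(m+k)$ dual edges so that every subtree has $O(1)$ incident deleted edges, $O(1)$ marks, and at most $w/k+3$ assigned vertices.

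Draw the cuts of the deleted edges. The undrawn part of a spoke has a single subtree on both sides, so the resulting faces correspond to the subtrees. They are disks, since the drawn graph is connected. Each is bounded by parts of $O(1)$ cuts and $O(1)$ edges of $G$. At most three more cuts per face, each ending at a vertex, bring the count down to $w/k$.
\end{proof}

Planar point location in this triangulation finds the cell containing a point in $O(\log n)$ time. For a flat cell it also gives the position of the point in the unfolding.

\subsection{Cutting one cell of a pair}

Let $A$ and $B$ be cells, possibly overlapping. We subdivide their sides at $O(1)$ points into gates, any two of which coincide or meet only at common endpoints. A \emph{list} for $(A,B)$ is a set of shortest paths between gates of $A$ and gates of $B$ whose hourglasses contain all classes between these gates. Suppose we have a list of length $N$, and $A$ contains $w\ge1$ vertices.

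Apply Lemma~\ref{lem:refine} to $\partial A\cup(\partial B\cap A)$ with $k=w+1$. This gives a subdivision $\calM$ of $A$ into $O(w)$ flat cells. Its corners cut the cell boundaries into $O(w)$ \emph{boundary arcs}.

\paragraph{The item graph.}
Fix a gate $b$ of $B$. An \emph{item} is a side $e$ of a cell of $\calM$, together with a class of passages from $b$ that arrive at $e$ heading into the cell. A side contained in $b$ has one trivial item instead. Items on $\partial A\cup b$ are \emph{roots}. A generic passage of any other item entered the preceding cell through some item, and we draw a directed edge from that item to it. A \emph{sink} is an item with no outgoing edge.

Let $X$ be $w$ plus the total number of splits at the corners on $\partial A$ and at the boundary arcs, the latter counted for every side of the same cell. By Lemma~\ref{lem:split}, $X=O(nw)$. There are $O(N+X)$ roots. An item and an exit arc determine the next item, so a nontrivial item of out-degree $j\ge2$ splits at $j$ arcs. Counting the edges in two ways gives
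\[\#\text{sinks}+\sum(\text{in-degree}-1)^+=\#\text{roots}+\sum(\text{out-degree}-1)^+=O(N+X).\]
Hence only $O(N+X)$ edges enter an item whose in-degree or out-degree differs from one. For each of these edges, choose a passage that realizes it, called a \emph{witness}. Traced backward, a passage has no choice at an item of in-degree one, and it eventually reaches a root. So every edge of the graph is traversed by some witness.

Let $a$ be a generic shortest path inside $A$, disjoint from $b$. Its \emph{load} consists of the witnesses that cross it and the sinks whose cells it meets. The subdivision $\calM$ cuts $a$ into $O(w)$ \emph{pieces}, with $O(1)$ in each cell.

\begin{lemma}\label{lem:load}
The number of classes from $b$ to $a$ is at most a constant times the sum of $w$, the size of the load, and the number of splits at the pieces of $a$. The last term is $O(nw)$.
\end{lemma}
\begin{proof}
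A passage enters its last cell through an item and ends on a piece. The item, the piece, and the side of arrival determine its class. Trivial items give $O(w)$ classes, and sinks are charged to the load. For any other item, some witness continues from it across the cell. If the witness meets the piece there, we charge the witness; this happens to it once, by Observation~\ref{obs:once}. Otherwise the class of the item splits at the piece. The last claim follows from Lemma~\ref{lem:split}.
\end{proof}

\begin{lemma}\label{lem:compute}
The item graph, with a passage for every item and edge, can be computed in $\tO((N+nw)^2)$ time.
\end{lemma}
\begin{proof}
The \emph{targets} are the gates of $A$ and the sides of $\calM$, other than those contained in $b$. We trim each and push it infinitesimally into its cell, so that generic pairs of points on $b$ and a target have unique shortest paths. For every target we keep a table of the classes found so far. A class is identified in $O(n)$ time by extending a passage along both gates to fixed points and recording its signed crossings with the edges of $\calP$.

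\emph{Testing an hourglass.} We decide whether a given hourglass contains a passage to a target, in the manner of \cite{Clarkson94}. Each class in the table has an interval of points of $b$ at which a geodesic of its hourglass starts. By Observation~\ref{obs:hinge}, its unfolded distance from such a point to any point of the target is at least the true distance. Ignore table entries whose distance function is identical to that of the given hourglass. Compute the pairs of endpoints in the hourglass at which it is strictly shorter than all other applicable entries. For a fixed point of $b$, every condition is affine along the target, so (T6) applies.

If this region has no interior, the answer is no. Otherwise, apply (T1) to a random pair in it. We obtain either a passage in the hourglass, or a class that was missing from the table. We record the class, and in the second case we repeat.

\emph{One run.} First test the listed paths on the gates of $A$, and then test the survivors on the sides contained in those gates. This yields the roots. Then, for each item found, test its extension across its cell to every boundary arc. Abort as soon as a table holds more than $Cn$ classes, where $C$ is a large constant. A run makes $O(N+nw)$ tests and $O(nw)$ insertions into tables, so it takes $\tO((N+nw)n)$ time.

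\emph{Restarts.} After an abort, cut $b$ at the median starting point of the passages in the full table, and treat the two halves separately in the same way. Suppose that $b$ has been cut into $k\ge2$ gates. Each has at least $Cn/2$ classes to some target.

For the $j$th gate, let $N_j$ count its classes to the gates of $A$. Define $X_j$ like $X$, but include the splits at the $O(w)$ pieces of all targets. By Lemma~\ref{lem:load}, this gate has $O(N_j+X_j)$ classes to any target. By Lemma~\ref{lem:split},
\[\sum_jN_j=O(N+nk)\qquad\text{and}\qquad\sum_jX_j=O(w(n+k)).\]
Hence $Cnk=O(N+nw+nk)$, with a hidden constant independent of $C$. For large $C$ this bounds $k$, and so the number of runs, by $O((N+nw)/n)$. The union of the graphs of the completed runs is the item graph.
\end{proof}

\begin{lemma}\label{lem:cut}
For $2\le\rho\le n$, we can subdivide $A$ into $\tO(\rho^2)$ cells $A'$ and compute lists for all pairs $(A',B)$ in $\tO((N+nw)^2)\rho^{O(1)}$ expected time. Each $A'$ is of one of two kinds.
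\begin{enumerate}
\item It contains at most $w/\rho^2$ vertices, and its list has length $O(N/\rho+nw)$.
\item It is flat, and its list has length $O(N+nw)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Collect the witnesses and sinks for all gates of $B$. The load of a shortest path is determined by its edge sequence, one of $O(n^4)$~\cite{Mount}, and by the signs of polynomially many constant-degree polynomials in its ends. So there are only polynomially many loads. By (T2), we may suppose that a sample of $\tO(\rho)$ witnesses and sinks meets every load larger than $(N+nw)/\rho$.

Let $G$ consist of $\partial A$, the parts in $A$ of the sampled witnesses, and the boundaries of the cells of the sampled sinks. It has $\tO(\rho^2)$ edges. The cells of the sampled sinks are our cells of the second kind. Lemma~\ref{lem:refine}, with $k=\rho^2$, subdivides the rest of $A$ into cells of the first kind.

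For a gate $a'$ of $A'$, rerun Lemma~\ref{lem:compute} with $a'$ added to the graph defining $\calM$, subdividing the gates as needed. If $a'$ is interior to $A$, its classes are read off the items on its two sides. If $a'\subseteq\partial A$, keep one path for each listed class that passes the test on $a'$.

In both cases, the entries give distinct classes to a trimmed generic copy of $a'$ pushed slightly into $A'$. Lemma~\ref{lem:load} bounds their number. For a cell of the first kind, the load of this copy contains no sampled element, which gives the stronger bound. If a list turns out too long, we resample.
\end{proof}

\subsection{The hierarchy}

Put $\rho=n^{\delta}$. At the root, both $A$ and $B$ are $\calP$ slit along one edge, and the list is empty. A pair of flat cells is a leaf. At any other node, we apply Lemma~\ref{lem:cut} to a non-flat cell of the pair. If both are non-flat, we choose one that has been cut the least number of times.

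Consider a node whose cells have been cut $i$ and $j$ times, and suppose that the first is to be cut next. Then $j\le i+1$ and $1\le w\le n/\rho^{2i}$. So the depth is $O(1/\delta)$, and $nw\le n^2\rho^{1-i-j}$. By induction, a list has length $O(n^2\rho^{2+f-i-j})$, where $f\le2$ counts the cells of the second kind on the path from the root.

Set $M=n^2\rho^{4-i-j}$. We have $M\ge n$, since $\rho^i,\rho^j\le\rho\sqrt n$ at every node. There are $\tO(\rho^{2(i+j)})$ nodes with given $i$ and $j$, so $\sum M^2=\tO(n^4\rho^8)$. A node costs $\tO(M^2)\rho^{O(1)}$ expected time. Taking $\delta$ small proves the following.

\begin{theorem}\label{thm:decomp}
In $O(n^{4+\epsilon})$ space and expected time, we can decompose $\calP\times\calP$, up to boundaries, into products $A\times B$ of flat cells. Each has a number $M\ge n$ and a list of length $O(M)$, and $\sum M^2=O(n^{4+\epsilon})$. The product containing a generic query can be found in $O(\log n)$ time.
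\end{theorem}

\section{Two-point shortest path queries}\label{sec:query}

It remains to handle one product $A\times B$ with $O(M^{2+\epsilon})$ space and preprocessing time. We unfold and triangulate both cells. The query algorithm computes $O(1)$ unfolded distances. Each is at least $d(s,t)$, and one of them equals $d(s,t)$.

Suppose first that $\pi(s,t)$ is covered by an initial part in the closure of $A$ and a final part in the closure of $B$. Then it crosses $O(1)$ triangles of a constant-size triangulation of their overlay. We try all such sequences of triangles and keep those that yield a geodesic.

Otherwise, $\pi(s,t)$ first leaves $A$ through a gate $a$, and later enters $B$ for the last time through a gate $b$. The part in between is a passage from $a$ to $b$.

\subsection{From classes to staircases}

Fix a reference passage from $a$ to $b$. For any other passage, form the closed curve with the reference, and let $\Theta$ be the sum over the vertices of $\omega_v$ times the winding number of $v$. This number is well defined modulo $4\pi$ and is constant on each class.

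Let $\kappa=1/10$. We divide the paths into $O(1)$ \emph{families}. A family fixes the triangle $A_0$ containing $s$, the gates $a$ and $b$, an interval of length $\kappa$ for $\Theta$, and open cones of half-angle $\kappa$ for the initial and final directions. Fix one family; from now on we consider only its passages. Rotate the planes of $A$ and $B$ so that both cones become the upward cone $U$.

The unfolding of a class $c$ is a rigid motion $g_c$ from the plane of $A$ to the plane of $B$. It rotates by an angle $\theta_c$ with $|\theta_c|<2\kappa$. Let $I_c\subseteq a$ and $J_c\subseteq b$ be the open intervals spanned by the ends of its passages. Two classes \emph{conflict} if, after naming them suitably, $I_c$ is entirely left of $I_{c'}$ and $J_c$ is entirely right of $J_{c'}$.

\begin{lemma}\label{lem:order}
Two passages with distinct ends cross if and only if their orders on $a$ and $b$ are opposite.
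\end{lemma}
\begin{proof}
Orient their closed curve from left to right along $a$. Its four turning angles sum to within $4\kappa$ of $2\pi$ if the orders agree, and to within $4\kappa$ of $0$ otherwise. The curve is one simple loop, or two simple loops whose turns at the crossing cancel. By Gauss--Bonnet, the total turn plus the difference of the values $\Theta$ equals $2\pi$ times the number of loops, modulo $4\pi$. That difference is within $\kappa$ of $0$.
\end{proof}

\begin{lemma}\label{lem:apex}
Consider a disk on $\calP$ with geodesic sides and convex corners, whose interior has total curvature $0<\omega<\pi$. Unfolding once around its boundary gives a rotation by $\omega$. The center of the rotation lies strictly on the inner side of the line of every unfolded side.
\end{lemma}
\begin{proof}
We use Alexandrov's vertex merging~\cite{Alex}. Join two interior vertices $u,v$ by a shortest path within the disk. It avoids the boundary and the other vertices. Cut along it, and insert two copies of the triangle with this base and base angles $\omega_u/2$ and $\omega_v/2$, glued along their other sides. This replaces $u$ and $v$ by one vertex and leaves a neighborhood of the boundary unchanged. Eventually one vertex remains. Shortest paths from it to the corners cut the disk into Euclidean triangles, and their common apex is the center.
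\end{proof}

\begin{lemma}\label{lem:chain}
Let $S$ be a set of pairwise non-conflicting classes, and suppose that $s+U$ meets $I_c$ for every $c\in S$. Then the angles $\theta_c$ are distinct. If $\theta_c<\theta_{c'}$, then $g_{c'}(s)-g_c(s)$ is nonzero and within angle $3\kappa$ of the rightward direction.
\end{lemma}
\begin{proof}
Take passages $\gamma\in c$ and $\gamma'\in c'$ of distinct classes, with $\gamma$ starting on the left. If they are disjoint, they bound a convex quadrilateral, by Lemma~\ref{lem:order}. If they cross and one loop bounds a vertex-free triangle, then the other loop turns the same way at all three corners, so it bounds a convex triangle. In either situation the convex polygon contains a vertex, since the classes differ, and its curvature is $|\theta_c-\theta_{c'}|$.

In these situations, let $o$ be the point with $g_c(o)=g_{c'}(o)$. Lemma~\ref{lem:apex} locates it in the plane of $A$.
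\begin{itemize}
\item[(i)] If the passages are disjoint, or the triangle at $b$ is vertex-free, then $o$ is beyond the line of $a$, right of the line of $\gamma$, and left of the line of $\gamma'$.
\item[(ii)] If the triangle at $a$ is vertex-free, then $o$ is in the wedge between the two lines beyond their crossing. So $o\in\xi+U$ for both starting points $\xi$.
\end{itemize}
We claim that for any two classes of $S$ one of these situations arises, and that $o\in s+U$.

\emph{Case 1: $I_c$ and $I_{c'}$ overlap.} Each end of $I_c\cap I_{c'}$ is a limit of points $\xi$ at which a passage of one class starts between two passages of the other. Such a passage enters the vertex-free region of Lemma~\ref{lem:strip} and cannot reach $b$ inside it. So it leaves the region by crossing one of the two, cutting off a vertex-free triangle. By (ii), $o\in\xi+U$. Taking limits and using convexity, we get $o\in\xi+\overline U$ for all $\xi\in I_c\cap I_{c'}$. The convex set $s+U$ meets both intervals, so it contains such a point $\xi$. Hence $o\in s+U$.

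\emph{Case 2: $I_c$ is left of $I_{c'}$.} As there is no conflict, some $\gamma\in c$ ends left of some $\gamma'\in c'$. These are disjoint by Lemma~\ref{lem:order}, so (i) applies. Let $\gamma_1\in c$ be another passage. If it crosses $\gamma'$, then $\gamma'$ ends between $\gamma$ and $\gamma_1$. Traced backward, $\gamma'$ must leave the vertex-free region between them through $\gamma_1$. Thus (i) applies to $\gamma_1$ and $\gamma'$ whether or not they cross.

So $o$ is right of every passage of $c$ and, symmetrically, left of every passage of $c'$. Since $s+U$ meets both intervals, it contains the starting points of passages of $c$ and $c'$ near the inner ends of the intervals. The point $o$ lies in the convex hull of their two rays, and so in $s+U$. This proves the claim.

In complex notation,
\[g_{c'}(s)-g_c(s)=2\sin\frac{\theta_{c'}-\theta_c}{2}\cdot e^{\mathrm{i}(\theta_c+\theta_{c'})/2}\cdot\mathrm{i}(s-o).\]
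The last factor is within angle $\kappa$ of the positive real axis, and the lemma follows.
\end{proof}

After a rotation by $45^\circ$, the points $g_c(s)$ of Lemma~\ref{lem:chain} form a staircase in the order of the angles $\theta_c$.

\subsection{Removing conflicts}

Let $X_c$ be the open set of points of $A_0$ from which a unique shortest path runs inside $A$ to $a$ and continues as a passage of $c$. Discard $c$ if this set is empty. Let $y_c$ be the infimum of the heights of its points. Let $\ell_c$ be a limit of the lines of such paths as the starting height tends to $y_c$.

\begin{lemma}\label{lem:block}
Let $c$ and $c'$ conflict, with $I_c$ left of $I_{c'}$. Then no point of $X_c$ is both above height $y_{c'}$ and strictly right of $\ell_{c'}$. The mirror statement also holds.
\end{lemma}
\begin{proof}
Suppose that $s$ is such a point. Some path of class $c'$ starts at a point $s'\in X_{c'}$ below $s$, and its line passes left of $s$. The path of class $c$ from $s$ reaches $a$ to the left of that line. So the two paths cross in the unfolding before they reach $a$.

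They also meet in $A$ itself. Otherwise, with $\overline{ss'}$ and a part of $a$, they would bound a vertex-free quadrilateral, and such a quadrilateral unfolds without overlap. By Lemma~\ref{lem:order} they cross again between the gates, contradicting Observation~\ref{obs:once}.
\end{proof}

Let $V_c\supseteq X_c$ be the set of points of $A_0$ reached by extending a geodesic of the hourglass of $c$ backward inside $A$. It is a polygon of constant size. Since $b$ is a shortest path, Observation~\ref{obs:hinge} gives
\begin{equation}\label{eq:valid}
\Vert g_c(s)-t'\Vert\ge d(s,t')\qquad\text{for all }s\in V_c\text{ and }t'\in b.
\end{equation}

\paragraph{Computing these objects.}
For each triangle of $A$, compute the analogous polygon for every listed path from any gate of $A$ to $b$. Do the same for the $O(1)$ hourglasses that reach $b$ without leaving $A$. This takes $\tO(Mn)$ time. By \eqref{eq:valid}, the minimum of the resulting $O(M)$ partial functions is the true distance from a generic point of $A$ to $b$.

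Given a segment in a triangle, we can therefore find all pairs on the segment and $b$ that are joined by a path of $c$ in the family. As in Lemma~\ref{lem:compute}, this takes $\tO(M)$ time by (T6); here the conditions are affine along $b$. A segment just inside $a$ yields $I_c$ and $J_c$.

To decide whether $y_c<h$, we test segments just inside the sides of $A_0\cap\{y\le h\}$, since a path starting in this polygon must leave it. Merging envelopes by sorting networks makes the test run in polylogarithmically many parallel rounds, and its comparisons have constant degree in $h$. Parametric search~\cite{Megiddo} thus finds $y_c$ and $\ell_c$ in $\tO(M)$ time. The total over all classes is $\tO(M^2)$.

\subsection{The data structure}

\paragraph{Preprocessing.}
The polygon $V_c\cap(I_c-U)\cap\{y>y_c\}$ has constant size and contains $X_c$. Cut it by $\ell_c$ into a left and a right half. We describe the structure for the right halves; the other is symmetric.

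Build a $(1/r)$-cutting of the right halves with $r=M^{\delta}$. In each region, store the classes whose halves contain the region as a \emph{canonical set}, and recurse on those that cross it. The classes whose halves contain a point $s$ then form $O(1)$ canonical sets, which are found in $O(\log n)$ time. Level $j$ has $\tO(r^{2j})$ sets of size $O(M/r^{j-1})$, so the squares of all sizes sum to $\tO(r^2M^2)$.

From each canonical set, simultaneously delete every $c$ that conflicts with a member $c'$ whose interval $I_{c'}$ is to the right of $I_c$. This takes time quadratic in the size of the set and leaves no conflicts. By Lemma~\ref{lem:block}, a deleted class has $s\notin X_c$ whenever the set is returned for $s$. By Lemma~\ref{lem:chain}, the remaining points $g_c(s)$ form a staircase in a fixed order.

Build an $r$-ary tree on this order. For every run of consecutive siblings, build the structure of Theorem~\ref{thm:stair} on the classes below it. Any interval of the order is a union of $O(1)$ runs. For small $\delta$, the total space and expected time are $O(M^{2+\epsilon})$.

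\paragraph{Queries.}
The points of $b$ that see $t$ inside $B$ form an interval, which we find in constant time. Let $\Lambda$ be the wedge of rays from $t$ that pass through this interval and have directions in $-U$. By Lemma~\ref{lem:chain}, a staircase crosses each bounding line of $\Lambda$ at most once. So in each canonical set for $s$, the classes with $g_c(s)\in\Lambda$ form an interval. We find this interval by binary search, and then find its point nearest to $t$ using Theorem~\ref{thm:stair}. We do this for every family and for both kinds of halves, in $O(\log n)$ time overall.

Consider any class in one of these intervals. Since $s\in V_c$, the point $g_c(s)$ is on the outer side of the line of $b$. So the segment from $g_c(s)$ to $t$ crosses $b$ at a point $t'$ that sees $t$. By \eqref{eq:valid}, its length is at least $d(s,t')+d(t',t)\ge d(s,t)$.

Conversely, the class $c$ of $\pi(s,t)$, in its family, has $s\in X_c$ and $g_c(s)\in\Lambda$. It therefore lies in one of the searched intervals. Hence the smallest value found is $d(s,t)$.

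\paragraph{Reporting the path.}
For a generic query, distinct rigid motions give distinct distances. So the minimizing motion is the unfolding of $\pi(s,t)$, and it gives the initial direction of the path. We follow that direction from face to face, in constant time per face. Unless $s$ or $t$ is a vertex, the perturbation of the query adds only $O(1)$ crossings. Queries with an endpoint at a vertex are answered by storing (T1) for every vertex.

Summing $O(M^{2+\epsilon})$ over the products of Theorem~\ref{thm:decomp} and rescaling $\epsilon$, we obtain our main result.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, a convex polyhedral surface $\calP$ with $n$ vertices can be preprocessed in $O(n^{4+\epsilon})$ expected time into a structure of $O(n^{4+\epsilon})$ space. Given any $s,t\in\calP$, the structure returns $d(s,t)$ in $O(\log n)$ time, and a shortest path $\pi(s,t)$ in $O(|\pi(s,t)|)$ further time.
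\end{theorem}

\end{document}
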